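\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\def\F{\mathbb F}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\by{\mathbf y}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\title{On kernels and isomorphisms of scions of symplectic spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we solve the isomorphism problem for the scions of
symplectic spreads of even order, that is, for the spreads produced
by Kantor's up and down process. The main step is to prove that an
orthogonal spread of an $O^+(2t+2,q)$--space ($q$ even,
$(q,t)\ne(2,3)$) has at most one slice whose kernel is larger than
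$\F_q$. Also, we determine the automorphism groups of the scions.
Consequently, if $N=2^n>8$ and $n$ has $\rho$ odd prime factors,
counted with multiplicity, there are more than $N^{2\rho-3}/n$
inequivalent complete sets of mutually unbiased bases of $\C^N$ and,
for $n$ odd, more than $N^{2\rho-4}/n$ inequivalent Kerdock codes of
length $2N$. The previous bounds, due to Kantor and Williams, have
the form $N^{\rho+O(1)}$.
\end{abstract}

\section{Introduction}

Let $E$ be a vector space of dimension $2n$ over $\F_2$ and put
$N=2^n$. A {\em spread} of {\em order} $N$ is a set $\Sigma$ of $N+1$
subspaces of $E$ of size $N$, the {\em components}, any two of which
meet trivially. The cosets of the components are the lines of a
translation plane. An {\em isomorphism} between two spreads is an
additive bijection carrying one onto the other, and two spreads are
isomorphic exactly when their planes are. The additive maps of $E$
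sending each component into itself form a field $K(\Sigma)$, the
{\em kernel} of $\Sigma$ (see \cite{An}). The spread is
{\em symplectic} if some nondegenerate alternating form on $E$
vanishes on all the components.

Let $q$ be even and $t$ odd. An {\em orthogonal spread} over $\F_q$,
of {\em order} $N=q^t$, is a set of $q^t+1$ totally singular
$(t+1)$--subspaces of an $O^+(2t+2,q)$--space which partition the
nonzero singular vectors. Each nonsingular point gives rise to a
symplectic spread of order $N$, called a {\em slice}. Conversely, a
symplectic spread whose components have odd dimension over a subfield
$\F_q$ of its kernel is a slice of an orthogonal spread over $\F_q$,
called its {\em lift} (\cite{Di}, \cite{Dy}, \cite{Ka82}). So one can
lift a symplectic spread over a subfield, slice it at a different
point, lift the result over a smaller subfield, and so on. This is
Kantor's {\em up and down process} (\cite[Sec.~3]{Ka95}, \cite{Ka96},
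\cite[Secs.~2.6, 2.7]{KW04}), and the spreads it produces are the
{\em scions} of the initial one. These objects are of interest
outside finite geometry: by \cite{CCKS}, symplectic spreads yield
complete sets of mutually unbiased bases (MUBs for short) of $\C^N$,
while orthogonal spreads over $\F_2$ yield Kerdock codes.

\medskip

Scions are easy to construct, and the difficulty lies in telling
them apart. The first step of the process has been studied for the
Desarguesian spread in \cite{Ka82}, and the slices of the unitary
spread have been classified in \cite{LPPT}. For longer chains of
fields, Kantor and Williams treated the isomorphism problem for the
scions of the Desarguesian spread which inherit from $SL(2,N)$ a group
of order $N+1$ \cite{KW96}, $N$ \cite{KW04} or $N-1$ \cite{KW10}.
Some scions with very small groups have been obtained in \cite{Ka94}
and \cite{KW04}. To our knowledge, neither the kernel nor the
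isomorphisms of a general scion have been determined.

Denote by $\rho(t)$ the number of odd prime factors of $t$, counted
with multiplicity. The main family of \cite{KW04} consists of
semifield spreads. If $N=q^t$, $\rho(t)>3$ and $t$ is not a power of
$3$, it contains more than $N^{\rho(t)-1}/n^2$ isomorphism classes.
If $t$ is a power of $3$ and $q>2$, the exponent becomes $\rho(t)-2$
(\cite[Thm.~4.15]{KW04}, see also \cite[Sec.~1.1]{KSZ}). The best
known lower bounds for the numbers of symplectic spreads, orthogonal
spreads, Kerdock codes and complete sets of MUBs come from this
family, and they have the form $N^{\rho(t)+O(1)}$ (see \cite{KW04},
\cite{Ka12} and \cite{DK}).

\medskip

In this paper we deal with all the scions of an arbitrary symplectic
spread of even order $N>8$. Precisely, we show that an orthogonal
spread of such an order over $\F_q$ has at most one slice with kernel
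larger than $\F_q$ (Theorem \ref{thm:kernel}). It follows that each
step of the process can be undone in only one way. Hence two scions
of a spread are isomorphic only when they come from the same chain of
fields and an automorphism of the spread matches the chosen points
(Theorem \ref{thm:iso}). This gives an asymptotically exact count of
the scions of the Desarguesian spread for each chain of length at
least four, and it doubles the coefficient of $\rho(t)$ in the four
lower bounds above (Theorem \ref{thm:count} and Corollary
\ref{cor:bounds}).

\section{Preliminary results}

All fields are finite of characteristic $2$. So each element has a
unique square root, and $x\mapsto\sqrt x$ is additive. We write $\Tr$
for the trace onto $\F_2$.

We regard the alternating form $b:E\times E\to\F_2$ as part of a
symplectic spread $\Sigma$. An {\em isometry} between two symplectic
spreads is an isomorphism preserving the forms, and $\Aut(\Sigma)$ is
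the group of isometries of $\Sigma$ onto itself.

If $\lambda\in K(\Sigma)$ and $v\in E$, then $v$ and $\lambda v$ lie
in a common component. Hence $b(\lambda v,v)=0$, and so
$b(\lambda u,v)=b(u,\lambda v)$ for all $u,v\in E$. Therefore, for
each subfield $K$ of $K(\Sigma)$, the rule
\begin{equation}\label{form:bK}
\Tr(\lambda\, b_K(u,v))=b(\lambda u,v)\qquad(\lambda\in K)
\end{equation}
defines a nondegenerate alternating $K$--bilinear form $b_K$ vanishing
on the components. It is the only $K$--bilinear form with trace $b$,
and each element of $K(\Sigma)$ is self--adjoint with respect to it.

The two propositions of this section are essentially contained in
\cite[I, Sec.~3]{Ka82}. We include proofs of the statements on
isometries, since we need their uniqueness assertions.

\begin{prop}\label{prop:semilinear}
Let $g$ be an isomorphism between two symplectic spreads $\Sigma$ and
$\Sigma'$, with forms $b$ and $b'$. Then
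\begin{itemize}
\item[$i)$] $g$ is semilinear with respect to the field isomorphism
$\sigma:\lambda\mapsto g\lambda g^{-1}$ from $K(\Sigma)$ onto
$K(\Sigma')$;
\item[$ii)$] there is a unique $\kappa\in K(\Sigma)^*$ such that
$g\kappa$ is an isometry;
\item[$iii)$] if $g$ is an isometry and $K$, $K'$ are subfields of the
two kernels of the same order, then $K^\sigma=K'$ and
$b'_{K'}(gu,gv)=b_K(u,v)^\sigma$.
\end{itemize}
\end{prop}

\begin{proof}
Part $i)$ is immediate from the definition of the kernel. Write
$b'(gu,gv)=b(\lambda u,v)$, where $\lambda$ is an additive
permutation of $E$. For each component $L$ we have
$\lambda L\subseteq L^\perp=L$, so $\lambda\in K(\Sigma)^*$. Since
$b'(g\kappa u,g\kappa v)=b(\lambda\kappa^2u,v)$, the only solution in
$ii)$ is $\kappa=1/\sqrt\lambda$. As for $iii)$, the fields $K^\sigma$
and $K'$ are subfields of $K(\Sigma')$ of the same order, so they
coincide. By (\ref{form:bK}), for each $\mu\in K$ we get
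$$\Tr(\mu^\sigma b'_{K'}(gu,gv))=b'(g\mu u,gv)=b(\mu u,v)
=\Tr(\mu^\sigma b_K(u,v)^\sigma),$$
and $iii)$ follows.
\end{proof}

In particular, isomorphic symplectic spreads are isometric.

\bigskip

Now let $\cO$ be an orthogonal spread over $K=\F_q$, in a space $V$
of dimension $2t+2$ with quadratic form $Q$ and polar form $B$. An
{\em isometry} from $\cO$ to an orthogonal spread $\cO'$ is a
semilinear bijection $g$, with companion field isomorphism $\sigma$,
such that $Q'(gv)=Q(v)^\sigma$ and $g\cO=\cO'$. Since all scalars are
squares, two orthogonal spreads are equivalent under a semilinear
similarity exactly when they are isometric.

We call $y\in V$ a {\em unit vector} if $Q(y)=1$. Each nonsingular
point contains exactly one unit vector, and there are
\begin{equation}\label{form:units}
q^{2t+1}-q^t=qN^2-N
\end{equation}
of them. If $y$ is a unit vector, then $y\in y^\perp$ and
\begin{equation}\label{form:coset}
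Q(v+cy)=Q(v)+c^2\qquad(v\in y^\perp,\ c\in K).
\end{equation}
So $Q$ takes each value exactly once on each coset of
$\langle y\rangle$ in $y^\perp$. Let $v\mapsto\bar v$ be the
projection of $y^\perp$ onto $E_y=y^\perp/\langle y\rangle$. The slice
of $\cO$ at $y$ is
$$\cO/y=\{\,\overline{X\cap y^\perp}\ |\ X\in\cO\,\},$$
equipped with the form induced by $\Tr\circ B$.

\begin{prop}\label{prop:lift}
\begin{itemize}
\item[$i)$] The slice $\cO/y$ is a symplectic spread whose kernel
contains $K$.
\item[$ii)$] Let $\Sigma$ be a symplectic spread and let $K$ be a
subfield of $K(\Sigma)$ over which the components have odd dimension.
Then there are an orthogonal spread $\cO$ over $K$, a unit vector $e$
and a $K$--linear isometry from $\cO/e$ to $\Sigma$.
\item[$iii)$] Let $\cO$ and $\cO'$ be orthogonal spreads over fields
of the same order, with unit vectors $y$ and $y'$. Each isometry
$g:\cO\to\cO'$ with $gy=y'$ induces an isometry $\cO/y\to\cO'/y'$,
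and each isometry $\cO/y\to\cO'/y'$ is induced by exactly one such
$g$.
\end{itemize}
\end{prop}

\begin{proof}
For $i)$ and $ii)$ see \cite[I, Sec.~3]{Ka82} or
\cite[Thm.~2.13]{KW04}. The first claim of $iii)$ is clear.

Let $h:\cO/y\to\cO'/y'$ be an isometry. By Proposition
\ref{prop:semilinear}, $h$ is semilinear with respect to an
isomorphism $\sigma$ of the ground fields, and it carries the form
induced by $B$ to the one induced by $B'$. For $v\in y^\perp$, let
$g_0v$ be the unique vector of the coset $h\bar v$ such that
$Q'(g_0v)=Q(v)^\sigma$. By uniqueness, $g_0:y^\perp\to y'^\perp$ is a
semilinear bijection and $g_0y=y'$. Moreover, any $g$ inducing $h$
must extend $g_0$.

By Witt's theorem, $g_0$ extends to a semilinear bijection
$g:V\to V'$ with $Q'(gv)=Q(v)^\sigma$. A map of this kind from $V$ to
itself which fixes $y^\perp$ pointwise has the form
$v\mapsto v+cB(v,y)y$, with $c^2=c$. So there are exactly two
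extensions, and they differ by the reflection in $y$, which
interchanges the two families of totally singular
$(t+1)$--subspaces. Since $t+1$ is even, the members of an orthogonal
spread lie in one family. Hence exactly one extension $g$ maps the
family of $\cO$ to that of $\cO'$.

Let $X\in\cO$. The subspace $g_0(X\cap y^\perp)$ is totally singular
and projects onto a component of $\cO'/y'$. By (\ref{form:coset}) it
equals $X'\cap y'^\perp$ for some $X'\in\cO'$. A totally singular
$t$--subspace lies in just one member of each family, so $gX=X'$.
\end{proof}

We refer to the pair $(\cO,e)$ of $ii)$ as the lift of $\Sigma$ over
$K$. We fix one such pair for each $\Sigma$ and $K$, and we identify
$\cO/e$ with $\Sigma$.

\section{Scions of symplectic spreads}

The up and down process can be set out in the following way. Let
$\Sigma$ be a symplectic spread of order $N$ and let
$$K(\Sigma)=K_0\supsetneq K_1\supsetneq\dots\supsetneq K_r
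\qquad(r\geq 0)$$
be a chain of fields such that the components of $\Sigma$ have odd
dimension over $K_r$. Put $q_i=|K_i|$ and $\Sigma_0=\Sigma$. For
$i=1,\dots,r$,
\begin{itemize}
\item let $(\cO_i,e_i)$ be the lift of $\Sigma_{i-1}$ over $K_i$;
\item choose a unit vector $y_i\ne e_i$ and put $\Sigma_i=\cO_i/y_i$.
\end{itemize}
We call $\by=(y_1,\dots,y_r)$ a {\em descent} from $\Sigma$ of
{\em type} $(q_1,\dots,q_r)$, and $\Sigma(\by)=\Sigma_r$ is the
corresponding scion. The choice $y_i=e_i$ is excluded because it gives
back $\Sigma_{i-1}$. By (\ref{form:units}), the number of descents of
this type is
\begin{equation}\label{form:D}
D=\prod_{i=1}^r\,(q_iN^2-N-1).
\end{equation}

Let $g:\Sigma\to\Sigma'$ be an isometry. By $iii)$ of Proposition
\ref{prop:lift}, $g$ is induced by a unique isometry between the lifts
over the subfields of order $q_1$. The latter sends $y_1$ to a unit
vector $y_1'\neq e_1'$ and induces an isometry
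$\Sigma(y_1)\to\Sigma'(y_1')$. Repeating this $r$ times, and using the
uniqueness at each step, we obtain the following result.

\begin{prop}\label{prop:transport}
An isometry $g:\Sigma\to\Sigma'$ carries each descent $\by$ from
$\Sigma$ to a descent $g\by$ from $\Sigma'$ of the same type, and it
induces an isometry $g_\by:\Sigma(\by)\to\Sigma'(g\by)$. This
construction respects composition, and $g$ is determined by $\by$,
$g\by$ and $g_\by$. In particular, $\Aut(\Sigma)$ acts on the descents
of each type.\qed
\end{prop}

\begin{remark}\label{rem:des}
{\rm The Desarguesian spread $\Delta$ consists of the one--dimensional
$\F_N$--subspaces of $\F_N^2$, with the form $\Tr\circ\det$. Its
kernel is $\F_N$. By Proposition \ref{prop:semilinear},
$\Aut(\Delta)=SL(2,N)\rtimes\Aut(\F_N)$, a group of order
$nN(N^2-1)$.}
\end{remark}

In the next section we prove that the maps $g_\by$ account for all the
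isometries between scions.

\section{The isomorphism problem}

Let $\cO$ be an orthogonal spread over $K=\F_q$ of order $q^t$. For
each unit vector $y$, denote by $K_y$ the kernel of $\cO/y$. We first
transfer the action of $K_y$ to $V$, where the kernels of two slices
can be compared.

\subsubsection*{The kernel of a slice}

Let $S_y$ be the set of all $v\in y^\perp$ with $Q(v)=0$. By
(\ref{form:coset}), the projection $S_y\to E_y$ is a bijection. For
$\lambda\in K_y$ and $v\in S_y$, we write $\lambda v$ for the vector
of $S_y$ which projects onto $\lambda\bar v$. When $\lambda\in K$,
this is the usual scalar multiple.

\begin{lemma}\label{lemma:action}
\begin{itemize}
\item[$i)$] For each $X\in\cO$, this action makes $X\cap y^\perp$ a
vector space over $K_y$. In particular, $[K_y:K]$ divides $t$.
\item[$ii)$] If $\lambda\in K_y$, $v,w\in S_y$ and $B(v,w)=0$, then
$v+w\in S_y$ and
\begin{equation}\label{form:sum}
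\lambda(v+w)=\lambda v+\lambda w+\sqrt{B(\lambda^2v,w)}\;y.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
$i)$\quad The subspace $X\cap y^\perp$ is contained in $S_y$, and the
projection maps it $K$--linearly and bijectively onto a component of
$\cO/y$.

$ii)$\quad We have $Q(v+w)=B(v,w)=0$. The vector $\lambda v+\lambda w$
projects onto $\lambda(\bar v+\bar w)$. Since $\lambda$ is
self--adjoint on $E_y$,
$$Q(\lambda v+\lambda w)=B(\lambda v,\lambda w)=B(\lambda^2v,w).$$
Now (\ref{form:sum}) follows from (\ref{form:coset}).
\end{proof}

\subsubsection*{The kernels of two slices}

Let $y$ and $z$ be distinct unit vectors. They span a line with at
most two singular points, so we can fix $X\in\cO$ with
$X\cap\langle y,z\rangle=0$. Since $X^\perp=X$, the linear forms
$B(\cdot,y)$ and $B(\cdot,z)$ are independent on $X$. Put
$$Y=X\cap y^\perp,\qquad Z=X\cap z^\perp,\qquad H=Y\cap Z.$$
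Then $Y$ is a $K_y$--space, $Z$ is a $K_z$--space and $\dim H=t-1$.
Here and below, subspaces, dimensions and linear forms are taken over
$K$.

\begin{lemma}\label{lemma:key}
Let $\lambda\in K_y$ and $\mu\in K_z$. Let $P$ be a subspace of $H$
and let $f$ be a linear form on $X$ which vanishes on $P+\mu^2P$ but
not on $H$. Then
\begin{equation}\label{form:key}
\sqrt{f(\lambda^2v)}\;B(\mu v',y)=\sqrt{f(\lambda^2v')}\;B(\mu v,y)
\end{equation}
for all $v,v'\in P$.
\end{lemma}

\begin{proof}
Choose $w_0\in V$ such that $B(x,w_0)=f(x)$ for all $x\in X$. Each
vector $w=w_0+x$ with $x\in X$ has the same property, and
$$B(w,y)=B(w_0,y)+B(x,y),\qquad B(w,z)=B(w_0,z)+B(x,z),$$
$$Q(w)=Q(w_0)+f(x).$$
Since $f$ does not vanish on $H$, the forms $B(\cdot,y)$, $B(\cdot,z)$
and $f$ are independent on $X$. So we can choose $x$ in such a way
that $w\in S_y\cap S_z$.

If $u\in S_y\cap S_z$, then by $i)$ of Lemma \ref{lemma:action} a
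member of $\cO$ containing $u$ contains both $\lambda u$ and $\mu u$.
Hence
\begin{equation}\label{form:perp}
B(\lambda u,\mu u)=0\qquad\mbox{for all }u\in S_y\cap S_z.
\end{equation}

Let $v\in P$. The vectors $v$, $\lambda^2v$ and $\mu^2v$ lie in $X$,
so
$$B(v,w)=0,\qquad B(\lambda^2v,w)=f(\lambda^2v),\qquad
B(\mu^2v,w)=0.$$
By $ii)$ of Lemma \ref{lemma:action}, we have $v+w\in S_y\cap S_z$ and
$$\lambda(v+w)=\lambda v+\lambda w+\sqrt{f(\lambda^2v)}\;y,\qquad
\mu(v+w)=\mu v+\mu w.$$
Applying (\ref{form:perp}) to $v$, $w$ and $v+w$, we get
$$\sqrt{f(\lambda^2v)}\;B(\mu v,y)=B(\lambda v,\mu w)
+B(\lambda w,\mu v)+\sqrt{f(\lambda^2v)}\;B(\mu w,y).$$
The right hand side is an additive function of $v\in P$, because
$K_y$ acts additively on $Y$ and $K_z$ acts additively on $Z$. The
left hand side is the product of the two additive functions
$\sqrt{f(\lambda^2v)}$ and $B(\mu v,y)$, and (\ref{form:key}) is the
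condition for this product to be additive.
\end{proof}

We are now able to prove

\begin{theorem}\label{thm:kernel}
Let $\cO$ be an orthogonal spread of an $O^+(2t+2,q)$--space, with $q$
even and $(q,t)\ne(2,3)$. Then there is at most one unit vector $y$
such that the kernel of $\cO/y$ is larger than $\F_q$.
\end{theorem}

\begin{proof}
Suppose that $K_y\ne K$ and $K_z\ne K$ for two distinct unit vectors
$y$ and $z$, and keep the above notation. The degrees $[K_y:K]$ and
$[K_z:K]$ divide $t$, so they are odd and at least $3$. In particular
$t\geq3$, and $t\geq5$ if $q=2$.

Consider the map which sends $\nu\in K_z$ to the linear form
$v\mapsto B(\nu v,y)$ on $Z$. It is $K$--linear. It is also injective,
because each nonzero $\nu$ permutes $Z$ and $Z\not\subseteq y^\perp$.
The form corresponding to $\nu=1$ has kernel $H$, so restriction to
$H$ gives an embedding of $K_z/K$ into the dual of $H$. Fix
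$\mu\in K_z\setminus K$. Its degree over $K$ is odd, so $1,\mu,\mu^2$
are independent. Hence
$$\beta_1(v)=B(\mu v,y)\qquad\mbox{and}\qquad\beta_2(v)=B(\mu^2v,y)$$
are independent linear forms on $H$.

In the same way, the forms $v\mapsto B(\nu v,z)$ on $H$, with
$\nu\in K_y$, make up a space of dimension $[K_y:K]-1\geq2$. Each
$\nu$ is a square, so we can fix $\lambda\in K_y$ such that
$$\alpha(v)=B(\lambda^2v,z)$$
is not a scalar multiple of $\beta_1$ on $H$.

Now we choose $u,u'\in H$ with
$$\beta_1(u)\ne0,\qquad\beta_2(u)\ne0,\qquad\alpha(u')\ne0,$$
subject to one further condition.
\begin{itemize}
\item If $q>2$, we require $u'=u$. This is possible because, for
$q\geq4$, the space $H$ is not the union of three proper subspaces.
\item If $q=2$, we require $\beta_1(u')=0$. This is possible because
$\beta_1,\beta_2$ are independent, and so are $\alpha,\beta_1$.
\end{itemize}

Put $P=\langle u,u'\rangle$ and $W=P+\mu^2P\subseteq Z$. Then
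$\dim W\leq2$ if $q>2$, and $\dim W\leq4$ if $q=2$. In both cases
$\dim W\leq t-1=\dim H$. Since $\beta_2(u)\ne0$, the vector $\mu^2u$
lies in $W$ but not in $H$. It follows that $H\not\subseteq W$. Hence
there is a linear form on $Z$ vanishing on $W$ but not on $H$. Since
$\alpha(u')\ne0$, we have $\lambda^2u'\in X\setminus Z$, and we can
extend this form to a linear form $f$ on $X$ with $f(\lambda^2u')=1$.

So Lemma \ref{lemma:key} applies. If $q=2$, Equation (\ref{form:key})
with $v=u'$ and $v'=u$ reads $\beta_1(u)=0$. If $q>2$, take
$\xi\in K\setminus\{0,1\}$. Then Equation (\ref{form:key}) with $v=u$
and $v'=\xi u$ reads $\xi\beta_1(u)=\sqrt\xi\,\beta_1(u)$, and again
$\beta_1(u)=0$. This contradicts the choice of $u$.
\end{proof}

\begin{remark}
{\rm The exception is necessary. All planes of order $8$ are
Desarguesian, so for $(q,t)=(2,3)$ every slice has kernel $\F_8$.}
\end{remark}

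\subsubsection*{The isomorphism theorem}

By Theorem \ref{thm:kernel}, a lift over a proper subfield of the
kernel determines the spread it comes from.

\begin{cor}\label{cor:lift}
Let $\Sigma$ and $\Sigma'$ be symplectic spreads of order $N>8$, and
let $(\cO,e)$ and $(\cO',e')$ be lifts over proper subfields of their
kernels, both of order $q$. Then each isometry $\cO\to\cO'$ maps $e$
to $e'$. Hence the isometries $\cO\to\cO'$ correspond bijectively to
the isometries $\Sigma\to\Sigma'$.
\end{cor}

\begin{proof}
If $g:\cO\to\cO'$ is an isometry, then $\cO'/ge$ is isometric to
$\Sigma$. So both $\cO'/ge$ and $\cO'/e'$ have kernel larger than
$\F_q$, and $ge=e'$ by Theorem \ref{thm:kernel}. The last claim
follows from $iii)$ of Proposition \ref{prop:lift}.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $\Sigma$ and $\Sigma'$ be symplectic spreads of order $N>8$ whose
kernels have the same order. Let $\by$ and $\by'$ be descents from
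$\Sigma$ and $\Sigma'$, of types $(q_1,\dots,q_r)$ and
$(q'_1,\dots,q'_s)$. Then
\begin{itemize}
\item[$i)$] the kernel of $\Sigma(\by)$ has order $q_r$;
\item[$ii)$] the planes of $\Sigma(\by)$ and $\Sigma'(\by')$ are
isomorphic if and only if the two types coincide and $\by'=g\by$ for
some isometry $g:\Sigma\to\Sigma'$;
\item[$iii)$] each isometry $\Sigma(\by)\to\Sigma'(\by')$ equals
$g_\by$ for exactly one such $g$. In particular,
$\Aut(\Sigma(\by))$ is isomorphic to the stabilizer of $\by$ in
$\Aut(\Sigma)$.
\end{itemize}
\end{theorem}

\begin{proof}
Part $i)$ is trivial for $r=0$. If $r\geq1$, the kernel of
$\cO_r/e_r=\Sigma_{r-1}$ contains $K_{r-1}$, which is larger than
$K_r$. Since $y_r\ne e_r$, the kernel of $\cO_r/y_r$ is $K_r$ by
Theorem \ref{thm:kernel}.

By Propositions \ref{prop:semilinear} and \ref{prop:transport}, it
remains to show that, for each isometry
$h:\Sigma(\by)\to\Sigma'(\by')$, there is an isometry
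$g:\Sigma\to\Sigma'$ with $\by'=g\by$ and $h=g_\by$. We use induction
on $r$. By $i)$ we have $q_r=q'_s$. Since $q_0=q'_0$, we get $r=0$ if
and only if $s=0$, and in this case we take $g=h$.

Let $r,s\geq1$. By $iii)$ of Proposition \ref{prop:lift}, $h$ is
induced by an isometry $\hat h:\cO_r\to\cO'_s$ with
$\hat hy_r=y'_s$. By Corollary \ref{cor:lift}, $\hat he_r=e'_s$, so
$\hat h$ also induces an isometry
$h_0:\Sigma_{r-1}\to\Sigma'_{s-1}$. By the inductive hypothesis,
$r=s$ and $h_0$ is induced by an isometry $g:\Sigma\to\Sigma'$
carrying $(y_1,\dots,y_{r-1})$ to $(y'_1,\dots,y'_{r-1})$. As $\hat h$
is the unique isometry of the lifts inducing $h_0$, we have
$g\by=\by'$ and $g_\by=h$.
\end{proof}

\begin{remark}
{\rm Lifting a scion over its whole kernel gives nothing new. Indeed,
for $r\geq1$ this lift is isometric to $\cO_r$, whose slices are
$\Sigma_{r-1}$ and scions of the same type as $\Sigma_r$. Also, the
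lift of $\Delta$ over $\F_N$ has only Desarguesian slices. So, for
$N>8$, Theorem \ref{thm:iso} classifies all the spreads which can be
reached from $\Delta$ by any sequence of lifts and slices.}
\end{remark}

\section{Enumeration}

In this section we count the scions of the Desarguesian spread
$\Delta$ of order $N=2^n>8$, and the objects related to them. We begin
with the scions of a given type.

\begin{theorem}\label{thm:count}
Let $\nu$ be the number of isomorphism classes of scions of $\Delta$
of type $(q_1,\dots,q_r)$, and put
$$M=\frac{1}{nN(N^2-1)}\prod_{i=1}^r\,(q_iN^2-N-1).$$
Then $\nu\geq M>N^{2r-3}/n$. If $r\geq4$, then $\nu\leq(1+81n/N)M$,
and at least $(1-81n/N)M$ classes consist of spreads whose only
isometry is the identity.
\end{theorem}

\begin{proof}
Let $G=\Aut(\Delta)$. By Theorem \ref{thm:iso}, $\nu$ is the number of
orbits of $G$ on the $D$ descents of the given type. By
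(\ref{form:D}) and Remark \ref{rem:des} we have $M=D/|G|$. Since
$q_iN^2-N-1>N^2$, the first claim follows.

Let $1\ne g\in G$, and suppose that $g$ fixes $(y_1,\dots,y_{i-1})$.
By Proposition \ref{prop:transport}, $g$ induces an isometry $h\ne1$
of $\Sigma_{i-1}$. This isometry fixes at most $N$ vectors. Otherwise
its fixed vectors would form a subgroup meeting each component
nontrivially. Then $h$ would fix each component, so it would be an
element of the kernel with a nonzero fixed vector, i.e.\ $h=1$.

Let $\hat h$ be the isometry of $\cO_i$ inducing $h$, let $V$ be the
space of $\cO_i$, and let $C$ be the image in $V/\langle e_i\rangle$
of the additive group of the vectors fixed by $\hat h$. The subgroup
$e_i^\perp/\langle e_i\rangle$ has index $q_i$ and meets $C$ in at
most $N$ elements, so $|C|\leq q_iN$. Each coset of
$\langle e_i\rangle$ contains at most two unit vectors, because
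$Q(v+ce_i)=c^2+cB(v,e_i)+Q(v)$. Hence the number of choices of $y_i$
fixed by $\hat h$ is at most
$$2q_iN\leq\frac3N\,(q_iN^2-N-1).$$
It follows that $g$ fixes at most $(3/N)^rD$ descents.

If $r\geq4$, the number of pairs $(g,\by)$ with $g\ne1$ and
$g\by=\by$ is therefore at most $nN^3(3/N)^4D=81nD/N$. The upper bound
for $\nu$ now follows from Burnside's lemma. Moreover, at least
$(1-81n/N)D$ descents have trivial stabilizer. They lie in orbits of
length $|G|$, and $iii)$ of Theorem \ref{thm:iso} gives the last
claim.
\end{proof}

For instance, if $n=3^\rho$ and all the subfields of $\F_N$ are used,
then $q_1\cdots q_\rho=\sqrt{N/2}$. So $\nu$ is asymptotic to
$N^{2\rho-5/2}/(n\sqrt2)$ as $\rho\to\infty$.

\bigskip

A {\em complete set of MUBs} of $\C^N$ is a set of $N+1$ orthonormal
bases such that $|(u,v)|=1/\sqrt N$ whenever $u$ and $v$ belong to
different bases. Each basis is regarded as a set of one--dimensional
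subspaces. Every symplectic spread of order $N$ determines such a set,
and two of these sets are equivalent under a unitary transformation if
and only if the spreads are isometric (\cite[Thm.~5.6 and
Prop.~5.11]{CCKS}, see also \cite[Sec.~2]{Ka12}).

Next, let $\cO$ be an orthogonal spread of order $N$ over $\F_2$ and
let $X\in\cO$. Choosing a second member $U$, we can write
$V=U\oplus U^*$, with $X=U^*$ and $Q(u,\phi)=\phi(u)$. The members of
$\cO$ other than $X$ are the subspaces
$\{(u,A(u,\cdot))\,|\,u\in U\}$, where $A$ runs over a set $\cA$ of
$N$ alternating forms on $U$. This set contains $0$, and the
difference of any two of its elements is nondegenerate. The functions
$U\to\F_2$ of degree at most $2$ with polar form in $\cA$ are the
words of a {\em Kerdock code} of length $2N$, associated with the pair
$(\cO,X)$ (see \cite{Ka82}). Two binary codes are {\em equivalent} if
a permutation of the coordinates, followed by a translation, maps one
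onto the other.

\begin{cor}\label{cor:bounds}
Let $N=2^n>8$.
\begin{itemize}
\item[$i)$] There are more than $N^{2\rho(n)-3}/n$ pairwise
nonisomorphic symplectic spreads of order $N$, and as many pairwise
inequivalent complete sets of MUBs of $\C^N$.
\item[$ii)$] If $N=q^t$ with $t>1$ odd, an $O^+(2t+2,q)$--space has
more than $N^{2\rho(t)-5}/n$ pairwise inequivalent orthogonal spreads.
\item[$iii)$] If $n$ is odd, there are more than $N^{2\rho(n)-4}/n$
pairwise inequivalent Kerdock codes of length $2N$.
\end{itemize}
\end{cor}

\begin{proof}
$i)$\quad Apply Theorem \ref{thm:count} to a chain of $\rho(n)$
extensions of odd prime degree.

$ii)$\quad Take a chain of $\rho(t)$ extensions of prime degree
between $\F_N$ and $\F_q$, and omit its last field $\F_q$. This gives
a type of length $r=\rho(t)-1$. For each descent $\by$ of this type,
let $\cO(\by)$ be the lift of $\Delta(\by)$ over $\F_q$. By Corollary
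\ref{cor:lift}, nonisomorphic scions have inequivalent lifts, and
Theorem \ref{thm:count} applies.

$iii)$\quad We first recall why equivalent codes come from isometric
pairs. Let $c\mapsto c\circ\pi+c_0$ be an equivalence between codes
associated with $(\cO,X)$ and $(\cO',X')$, where $\pi:U'\to U$ is a
bijection. Two words of a Kerdock code have the same polar form
exactly when their distance is $0$, $N$ or $2N$, since otherwise it is
$N\pm\sqrt{N/2}$. So, for each affine function $c$, the words
$c\circ\pi+c_0$ and $c_0$ have the same polar form, i.e.\ $c\circ\pi$
is affine. Hence $\pi$ is an affine map. If $\gamma$ is its linear
part and $A_0$ is the polar form of $c_0$, then
$\cA'=\{A(\gamma\,\cdot,\gamma\,\cdot)+A_0\,|\,A\in\cA\}$. Therefore
$$(u,\phi)\mapsto
\big(\gamma^{-1}u,\ \phi\circ\gamma+A_0(\gamma^{-1}u,\cdot)\big)$$
is an isometry from $\cO$ to $\cO'$ mapping $X$ to $X'$.

Now take $q=2$ in $ii)$. There are $(N+1)D$ pairs $(\by,X)$ with
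$X\in\cO(\by)$. By Corollary \ref{cor:lift} and Theorem \ref{thm:iso},
the group $\Aut(\Delta)$ acts on them, and two of them give isometric
pairs $(\cO(\by),X)$ only if they lie in the same orbit. So the number
of inequivalent codes is at least
$(N+1)M>N^{2r-2}/n=N^{2\rho(n)-4}/n$.
\end{proof}

Finally, we return to the semifield scions of \cite{KW04}. Theorem
\ref{thm:iso} removes the restrictions on $q$ and $t$ from the bound
quoted in the Introduction, and it raises the exponent by one when $t$
is a power of $3$.

\begin{cor}
Let $N=2^n>8$ and $\rho(n)\geq1$. There are at least
$(N-1)^{\rho(n)-1}/n$ pairwise nonisomorphic symplectic semifield
planes of order $N$, and as many pairwise nonisotopic commutative
semifields of order $N$.
\end{cor}

\begin{proof}
The group $T\leq\Aut(\Delta)$ of the maps $(a,b)\mapsto(a,b+ma)$,
$m\in\F_N$, fixes the component $L=0\oplus\F_N$ pointwise and is
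transitive on the other ones. A spread admitting a group with these
two properties defines a semifield plane.

Fix a type of length $r=\rho(n)$. Suppose that $T$ fixes
$(y_1,\dots,y_{i-1})$ and acts on $\Sigma_{i-1}$ with these two
properties, and let $X_i\in\cO_i$ correspond to the fixed component.
Then $T$ fixes $e_i$ and each vector of $X_i\cap e_i^\perp$. So it
fixes each of the $N-1$ unit vectors $y_i=e_i+x_i$, with
$0\ne x_i\in X_i\cap e_i^\perp$. Since
$X_i\cap y_i^\perp=X_i\cap e_i^\perp$, the group $T$ acts on
$\Sigma_i$ with the same two properties. In this way we get $(N-1)^r$
descents which are fixed by $T$ and give semifield planes.

If $g\in\Aut(\Delta)$ maps one of these descents to another one, then
the corresponding isometry of $\cO_1$ maps $x_1$ into $X_1$. So it
fixes $X_1$, and $g$ fixes $L$. The stabilizer of $L$ has order
$nN(N-1)$ and contains $T$. Hence each orbit of $\Aut(\Delta)$
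contains at most $n(N-1)$ of these descents, and the first claim
follows from Theorem \ref{thm:iso}.

By \cite[Prop.~3.8]{Ka03}, each symplectic presemifield is isotopic to
the dual of the transpose of a commutative one. Isotopic commutative
presemifields give in this way isotopic symplectic presemifields
(\cite{Kn}, see \cite[Prop.~2.3]{MP}), and hence isomorphic planes.
This proves the second claim.
\end{proof}

\end{document}
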